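\documentclass[12pt]{article}

\usepackage{amsthm,amsmath,amssymb,enumerate}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\si}{si}
\DeclareMathOperator{\cl}{cl}
\newcommand{\del}{\!\setminus\!}

\title{Excluding a line from $3$-connected gammoids and from matroids with no $M(K_4)$-minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Boretsky and Walsh proved that a simple rank-$r$ positroid with no $U_{2,\ell+2}$-minor has at most $\ell(r-1)+1$ elements, and Chen and Li extended this bound to gammoids.
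We show that a $3$-connected minor of rank $k$ lowers the bound by $\lfloor \ell/2\rfloor(k-2)$, and that this is best possible for all $\ell\ge3$ and $2\le k\le r$.
Only the rank-$3$ minors need to be gammoids.
The case $k=r$ proves a conjecture of Boretsky and Walsh on $3$-connected positroids, in a sharp form.
We also prove that every simple rank-$r$ matroid with no $M(K_4)$-minor and no $U_{2,\ell+2}$-minor has at most $\ell^2(r-1)+1$ elements.
The best previous coefficient of $r$, due to Kung, was exponential in $\ell$.
Hermitian curves show that the coefficient must have order at least $\ell^{3/2}$, even for strongly base-orderable matroids.
\end{abstract}

\section{Introduction} \label{sec: introduction}

How many elements can a simple rank-$r$ matroid in a given class have?
For a minor-closed class, Kung \cite{Kung-1993} showed that the answer is finite for all $r$ exactly when the class omits some line $U_{2,\ell+2}$.
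So one fixes a class, excludes a line, and asks how the maximum depends on $r$ and $\ell$.
Boretsky and Walsh recently answered this question for \emph{positroids}, the matroids of full-rank real matrices whose maximal minors are all nonnegative.

\begin{theorem}[Boretsky, Walsh \cite{BW}] \label{thm: BW}
A simple positroid of rank $r\ge2$ with no $U_{2,\ell+2}$-minor has at most $\ell(r-1)+1$ elements.
Those attaining the bound are the iterated parallel connections of copies of $U_{2,\ell+1}$.
\end{theorem}

They asked what happens for $3$-connected positroids, for gammoids, and for base-orderable matroids.
Chen and Li \cite{Chen-Li} have since proved the upper bound of Theorem \ref{thm: BW} for all gammoids.
We sharpen both results, under a hypothesis that concerns only minors of rank $3$.
Call a matroid \emph{lean} if each of its simple rank-$3$ minors $N$ satisfies
\[
\sum_{L \text{ a line of } N} (|L|-2) \le |N|-3.
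\]
Positroids and gammoids are lean, as are all matroids covered by the more general result \cite[Theorem 5.1]{BW}; see Proposition \ref{prop: lean classes}.
Here is our main result.

\begin{theorem} \label{thm: main}
Let $r,\ell\ge2$ be integers, and let $M$ be a simple rank-$r$ lean matroid with no $U_{2,\ell+2}$-minor.
\begin{enumerate}[(i)]
\item $|M|\le\ell(r-1)+1$, with equality if and only if $M$ is an iterated parallel connection of copies of $U_{2,\ell+1}$.
\item If $M$ has a $3$-connected minor of rank $k\ge2$, then
\[
|M|\le\ell(r-1)+1-\lfloor\ell/2\rfloor(k-2).
\]
\end{enumerate}
For all $\ell\ge3$ and $2\le k\le r$, some positroid attains equality in (ii).
\end{theorem}

The case $k=r$, with the examples of Section \ref{sec: examples}, gives the following.

\begin{corollary} \label{cor: 3-connected}
Let $r\ge2$ and $\ell\ge3$.
The maximum number of elements of a $3$-connected rank-$r$ positroid with no $U_{2,\ell+2}$-minor is $r(\ell+1)/2$ if $\ell$ is odd, and $r\ell/2+1$ if $\ell$ is even.
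The same holds for transversal matroids and for gammoids.
\end{corollary}

Boretsky and Walsh \cite[Conjecture 7.1]{BW} conjectured the upper bound $r(\lfloor\ell/2\rfloor+1)$ for $3$-connected positroids.
Corollary \ref{cor: 3-connected} proves this conjecture, and improves it by $r-1$ when $\ell$ is even.
It also confirms that the generalized whirls they proposed are as large as possible.

No lean matroid has an $M(K_4)$-minor.
Our second result assumes nothing more than this.

\begin{theorem} \label{thm: K4}
Let $r\ge1$ and $\ell\ge2$ be integers.
Every simple rank-$r$ matroid with no $M(K_4)$-minor and no $U_{2,\ell+2}$-minor has at most $\ell^2(r-1)+1$ elements.
\end{theorem}

This applies to base-orderable, $k$-base-orderable and strongly base-orderable matroids, the remaining classes in \cite[Section 7.2]{BW}.
For these classes the bound of Theorem \ref{thm: BW} fails by an unbounded factor.

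\begin{theorem} \label{thm: lower}
Let $r\ge3$, and let $q$ be a prime power with $q^2\le\ell+1$.
There is a simple rank-$r$ strongly base-orderable matroid with no $U_{2,\ell+2}$-minor and more than $q^3\lfloor(r-1)/2\rfloor$ elements.
\end{theorem}

So for these classes the best coefficient of $r$ lies between $(\frac12-o(1))\ell^{3/2}$ and $\ell^2$.
We show that $3/2$ is the correct exponent in rank $3$, but we do not determine the exponent in general.

We now place these results among earlier work.
For large $r$, the maximum size of a simple matroid with no $U_{2,\ell+2}$-minor is known for the class of all matroids \cite{Geelen-Nelson}, where it is exponential in $r$, and for complex-representable matroids \cite{GNW}, where it is quadratic.
It is linear in $r$ once a complete graph is also excluded \cite{Geelen-Whittle}, but then the dependence on $\ell$ is poorly understood.
For $M(K_4)$, the best bound that we know of is from 1988.

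\begin{theorem}[Kung \cite{Kung-1988}] \label{thm: Kung}
A simple rank-$r$ matroid with no $M(K_4)$-minor and no $U_{2,\ell+2}$-minor has at most $(6\ell^{\ell-1}+8\ell)r$ elements.
\end{theorem}

The bound of Nelson, Norin and Rivera Omana \cite{NNR} for general $M(K_t)$ is also exponential in $\ell$.
Theorem \ref{thm: K4} appears to be the first bound for $M(K_4)$-minor-free matroids that is linear in $r$ and polynomial in $\ell$.

Like \cite{BW,Chen-Li,Kung-1988}, we study the long lines through an element, since they determine how many points are lost when it is contracted.
The inequality defining lean matroids comes from Mason's criterion for strict gammoids \cite{Mason}.
Chen and Li proved a version of it for gammoids of every rank, and deduced their theorem by double counting.
We use it only in rank $3$, to show that a lower bound on the loss at each element survives contraction.
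This can be combined with $3$-connectivity arguments.
Theorem \ref{thm: K4} is proved differently, by counting triangles.

Section \ref{sec: preliminaries} fixes notation and gives the basic properties of lean matroids.
Section \ref{sec: contractible} contains the connectivity lemmas.
In Section \ref{sec: examples} we construct the examples for Theorems \ref{thm: main} and \ref{thm: lower}.
We prove Theorem \ref{thm: main} in Section \ref{sec: main proof} and Theorem \ref{thm: K4} in Section \ref{sec: K4}.
Section \ref{sec: future} lists what remains open.

\section{Preliminaries} \label{sec: preliminaries}

\subsection{Matroids}

We follow Oxley \cite{Oxley}.
When $M$ is clear from context, $E$ is its ground set, and we write $|M|$ for $|E|$.
\emph{Lines} and \emph{planes} are flats of rank $2$ and $3$, and a \emph{triangle} is a $3$-element circuit.

Let $M$ be simple.
The \emph{excess} of a line $L$ is $s(L)=|L|-2$, and $L$ is \emph{long} if $s(L)\ge1$.
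For $x\in E$, put
\[
\sigma(x)=\sum_{L\ni x}s(L).
\]
We write $M_x$ for $\si(M/x)$, and take its elements to be the lines of $M$ through $x$.
Then
\begin{equation} \label{eq: loss}
|M|=|M_x|+\sigma(x)+1.
\end{equation}
For a flat $F$ of $M$, let $F_x$ be the set of lines through $x$ contained in $\cl(F\cup x)$.
This is a flat of $M_x$ of rank $r(F\cup x)-1$.
If $x\notin F$, then $M_x|F_x$ has a restriction isomorphic to $M|F$.
The lines of $M_x$ are the sets $P_x$, where $P$ is a plane of $M$ containing $x$.

We use the following standard facts about connectivity \cite[Chapters 7 and 8]{Oxley}.
A $3$-connected matroid of rank at least $2$ is simple.
A simple matroid of rank $r\ge2$ is $3$-connected if and only if $E$ is not the union of two proper flats whose ranks sum to at most $r+1$.
A matroid that is not $3$-connected is a direct sum or $2$-sum of matroids isomorphic to proper minors of it.
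A $3$-connected minor of a direct sum, $2$-sum or parallel connection is isomorphic to a minor of one of the two parts, provided that its rank is at least $2$.

Finally, let $\lambda_M(Z)=r(Z)+r(E-Z)-r(M)$.
We need Tutte's Linking Theorem \cite[Theorem 8.5.2]{Oxley}.

\begin{theorem}[Tutte] \label{thm: linking}
If $A$ and $B$ are disjoint subsets of $E$, then $M$ has a minor $N$ on $A\cup B$ with $\lambda_N(A)=\min\{\lambda_M(Z): A\subseteq Z\subseteq E-B\}$.
\end{theorem}

\subsection{Lean matroids}

By definition, the class of lean matroids is minor-closed.

\begin{proposition} \label{prop: lean classes}
A matroid $M$ is lean if either of the following holds.
\begin{enumerate}[(i)]
\item $M$ is a gammoid.
\item In every simple rank-$3$ minor of $M$, each long line has at most two elements that lie on other long lines.
\end{enumerate}
\end{proposition}
\begin{proof}
Gammoids form a minor-closed class, and every simple gammoid $N$ satisfies $\sum_L s(L)\le|N|-r(N)$ by \cite[Proposition 1.3]{Chen-Li}.
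This gives (i).

For (ii), let $L_1,\dots,L_t$ be the long lines of a simple rank-$3$ minor.
The required inequality is clear if $t\le1$.
Otherwise $|L_1\cup L_2|\ge s(L_1)+s(L_2)+3$, and each further line $L_i$ has at least $s(L_i)$ elements that are on no other long line.
\end{proof}

By \cite[Proposition 3.1]{BW}, condition (ii) holds for positroids and for all matroids in \cite[Theorem 5.1]{BW}.
Lean matroids need not be representable; the V\'amos matroid is an example.

Let $M$ be simple and lean, let $P$ be a plane, and let $x\in P$.
Applying \eqref{eq: loss} to $M|P$ turns the defining inequality into
\begin{equation} \label{eq: lean}
\sum_{L\subseteq P,\ x\notin L}s(L)\le s(P_x).
\end{equation}
We will almost always use leanness in this form.

\begin{lemma} \label{lem: two lines}
If $L_1$ and $L_2$ are distinct long lines of a $3$-connected lean matroid $M$, then $M$ has a $U_{2,s(L_1)+s(L_2)+2}$-minor.
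\end{lemma}
\begin{proof}
Choose $2$-element sets $A\subseteq L_1-L_2$ and $B\subseteq L_2-L_1$.
By $3$-connectivity and Theorem \ref{thm: linking}, there is a set $C\subseteq E-(A\cup B)$ such that $A$, $B$ and $A\cup B$ all have rank $2$ in $M/C$.
Take $C$ minimal.
It is nonempty, since $L_1\ne L_2$.
Let $x\in C$ and $M'=M/(C-x)$.

By minimality, $A\cup B$ has rank $3$ in $M'$.
So $x$ is a non-loop of $M'$ that is spanned by $A\cup B$, but not by $A$ or by $B$.
Also $L_1$ and $L_2$ avoid $C$ and have rank $2$ in $M'$, so $M'|L_i=M|L_i$ for $i=1,2$.
Hence $L_1$ and $L_2$ span distinct lines of $\si(M')$, both avoiding $x$ and lying in one plane through $x$.
The lemma follows from \eqref{eq: lean}.
\end{proof}

\section{Contractible elements} \label{sec: contractible}

In this section, $M$ is any $3$-connected matroid of rank $r\ge3$.
An element $x$ is \emph{contractible} if $M_x$ is $3$-connected.

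\begin{definition}
A \emph{split} of $M$ is a pair $(F,G)$ of proper flats such that $F\cup G=E$, $F\cap G\ne\emptyset$ and $r(F)+r(G)=r+2$.
In this case $E-F$ is a \emph{side} of $M$.
An \emph{end} of $M$ is a side or the complement of a long line.
\end{definition}

If $(F,G)$ is a split then so is $(G,F)$.
There are no splits when $r=3$.
We record four consequences of the description of $3$-connectivity by flats.

\begin{enumerate}[(S1)]
\item An element is not contractible if and only if it lies in $F\cap G$ for some split $(F,G)$.
\item If $S\cup T=E$ and $r(S),r(T)\ge2$, then $r(S)+r(T)\ge r+2$.
\item Let $X=E-F$ be an end and let $G=\cl(X)$.
If $F$ is a long line then $G=E$, and if $(F,G')$ is a split then $G=G'$.
In both cases $r(F)+r(G)=r+2$, $r(G)\ge3$ and $r(F\cap G)\le2$.
Moreover, every long line that meets $X$ is contained in $G$.
\item If $(F,G)$ is a split with $r(F)\le r-2$, and $x\in G-F$ is contractible, then $(F_x,G_x)$ is a split of $M_x$.
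\end{enumerate}

For (S1), note that the flats of $M_x$ correspond to the flats of $M$ containing $x$, with ranks lowered by one.
For (S2), either one of the sets is spanning or both closures are proper flats.
For (S3), apply (S2) to $F$ and $\cl(X)$, and note that a line meeting $X$ has at most one element in $F$.
For (S4), the flats $F_x$ and $G_x$ cover $E(M_x)$, intersect, and have ranks $r(F)$ and $r(G)-1$, both at most $r-2$.

The next lemma is a form of an observation of Whittle \cite{Whittle} about rank-$3$ cocircuits.

\begin{lemma} \label{lem: plane}
Let $(Q,P)$ be a split in which $P$ is a plane.
If $x\in P-Q$ and $|P_x|\ge3$, then $x$ is contractible.
\end{lemma}
\begin{proof}
Suppose that $x\in A\cap B$ for a split $(A,B)$.
Each line through $x$ lies in $A$ or in $B$.
At least three such lines lie in $P$, so we may assume that two of them lie in $A$.
Then $P\subseteq A$, so $E-A\subseteq Q$.
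By (S3), $x\in B=\cl(E-A)\subseteq Q$, a contradiction.
\end{proof}

A side is \emph{minimal} if it contains no other side.
We analyze minimal sides by a standard uncrossing argument; compare \cite{OSW}.

\begin{lemma} \label{lem: minimal side}
Let $X$ be a minimal side, and suppose that some element of $X$ is not contractible.
Then
\begin{enumerate}[(i)]
\item some element of $X$ is on at most one long line, and
\item $M$ has a contractible element $y$ and distinct lines $L_1,L_2$ such that $\sigma(y)=s(L_1)\le s(L_2)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $(F,G)$ be the split with $X=E-F$.
By (S1), there are a split $(A,B)$ and an element $e\in X\cap A\cap B$.
By the minimality of $X$, neither $A$ nor $B$ contains $F$.

We claim that
\begin{equation} \label{eq: uncross}
\text{if } r(F\cap A)\ge2, \text{ then } r(G\cap B)\le2.
\end{equation}
Indeed, (S2) gives $r(F\cap A)+r(G\cup B)\ge r+2$.
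By submodularity, $r(F\cup A)+r(G\cap B)\le r+2$.
If $F\cup A$ were not spanning, then $(\cl(F\cup A),G\cap B)$ would be a split with a side contained in $X-e$.
So $F\cup A$ is spanning, and \eqref{eq: uncross} follows.
The same holds with $A$ and $B$ interchanged.

Let $g\in F\cap G$.
We may assume that $g\in A$.
Since $E-G$ spans $F$ and $F\not\subseteq B$, some element of $E-G$ is outside $B$.
This element is in $F\cap A$ and differs from $g$.
Thus $r(F\cap A)\ge2$, and so $r(G\cap B)\le2$.

We now find a split $(Q,P)$ and an element $z\in P-Q$ such that $P$ is a plane, $P$ is the union of two lines through $z$, and $X$ contains an element of $P-(Q\cup z)$.

First suppose that $r(F\cap B)\ge2$.
Then $r(G\cap A)\le2$, so $G$ is the union of two flats of rank at most $2$ through $e$.
As $r(G)\ge3$, we can take $(Q,P)=(F,G)$ and $z=e$.

Otherwise $F\cap B$ consists of one element $f$; it is nonempty because $F\not\subseteq A$.
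Then $B=L\cup f$, where $L=G\cap B$.
As $r(B)\ge3$, it follows that $B$ is a plane, $L$ is a line, and $f\notin L$.
Hence $L\subseteq X$.
Since $B-A$ spans $B$, the set $L-A$ has at least two elements.
Let $z$ be one of them.
Then $B$ is the union of the lines $L$ and $\{z,f\}$, and we can take $(Q,P)=(A,B)$.

In both cases, write $P=L_1\cup L_2$, where $L_1$ and $L_2$ are lines through $z$ with $|L_1|\le|L_2|$.
A long line that meets $P-Q$ lies in $P$, and therefore equals $L_1$ or $L_2$.
So each element of $P-(Q\cup z)$ is on at most one long line, which proves (i).

Since $P-Q$ spans $P$ and $P\cap Q\ne\emptyset$, we have $|P|\ge4$, so $|L_2|\ge3$.
Choose $y\in P-Q$ outside $L_2$.
Then $\sigma(y)=s(L_1)$ and $|P_y|\ge3$.
By Lemma \ref{lem: plane}, $y$ is contractible, which proves (ii).
\end{proof}

\section{The extremal examples} \label{sec: examples}

\subsection{Generalized whirls}

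The following matroids are from \cite[Section 7.1]{BW}; we verify the properties that we need.
Let $k,\ell\ge3$, and read indices modulo $k$.
Take elements $b_1,\dots,b_k$ and disjoint sets $E_1,\dots,E_k$ of further elements, with
\[
|E_1|=\lfloor\ell/2\rfloor \quad\text{and}\quad |E_i|=\lceil\ell/2\rceil-1 \text{ for } 2\le i\le k.
\]
Let $W$ be the transversal matroid presented by the sets $E_{i-1}\cup\{b_i\}\cup E_i$.

\begin{lemma} \label{lem: whirls}
$W$ is a $3$-connected rank-$k$ positroid with no $U_{2,\ell+2}$-minor, and $|W|=\ell+1+\lceil\ell/2\rceil(k-2)$.
\end{lemma}
\begin{proof}
The rank and size are immediate.
The presentation is an antichain of intervals in the cyclic order $b_1,E_1,\dots,b_k,E_k$.
So $W$ is a multi-path matroid, and all such matroids are positroids \cite[Section 2.6]{Bonin}.
It is simple and has the rank-$k$ whirl as a spanning restriction, so it is $3$-connected.

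Call a matroid of rank $m\ge2$ a \emph{ring} if its ground set consists of a basis $\{b_1,\dots,b_m\}$ and possibly empty sets $E_i\subseteq\cl(\{b_i,b_{i+1}\})$, indexed modulo $m$, with $|E_i|+|E_j|\le\ell-1$ whenever $i\ne j$.
Then $W$ is a ring, and the simplification of a ring is a ring.
A ring of rank $2$ has at most $\ell+1$ elements.

Now consider a simple ring of rank at least $3$.
Contracting an element of $E_i$ makes $b_{i+1}$ and the rest of $E_i$ parallel to $b_i$.
Contracting $b_i$ makes $E_{i-1}$ parallel to $b_{i-1}$ and $E_i$ parallel to $b_{i+1}$.
In both cases the simplification is a ring.
By induction on the rank, no ring has a $U_{2,\ell+2}$-minor.
\end{proof}

For $k=2$, let $W=U_{2,\ell+1}$ instead.
Given $r\ge k$, attach $r-k$ copies of $U_{2,\ell+1}$ to $W$ by parallel connections.
The result is a positroid, because positroids are closed under parallel connection \cite[Corollary 4.18]{Bonin}.
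It is simple, has rank $r$, has no $U_{2,\ell+2}$-minor, and has
\[
|W|+\ell(r-k)=\ell(r-1)+1-\lfloor\ell/2\rfloor(k-2)
\]
elements.
This proves the last assertion of Theorem \ref{thm: main}.

\subsection{Hermitian curves}

A matroid is \emph{strongly base-orderable} if, for any two bases $B$ and $B'$, there is a bijection $\pi\colon B\to B'$ such that $(B-X)\cup\pi(X)$ and $(B'-\pi(X))\cup X$ are bases for all $X\subseteq B$.
It is \emph{base-orderable} if this is required only when $|X|=1$, and \emph{$k$-base-orderable} if it is required when $|X|\le k$.
These classes are closed under minors and duality, and do not contain $M(K_4)$; see \cite{Bonin-Savitsky}.

\begin{proof}[Proof of Theorem \ref{thm: lower}]
Let $H$ be the restriction of $\mathrm{PG}(2,q^2)$ to the Hermitian curve $x^{q+1}+y^{q+1}+z^{q+1}=0$.
It has $q^3+1$ elements, each of its lines has $q+1$ elements, and each element is on $q^2$ lines.
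As $q^2\le\ell+1$, it has no $U_{2,\ell+2}$-minor.

O'Nan \cite{ONan} proved that no four lines of $H$ meet pairwise in six distinct elements of $H$.
So $H$ has no $M(K_4)$-restriction and, having rank $3$, no $M(K_4)$-minor.
Every paving matroid with no $M(K_4)$-minor is base-orderable \cite[Section 3]{Bonin-Savitsky}.
Exchanging $X$ and exchanging $B-X$ give the same pair of sets, so in rank $3$ base-orderability implies strong base-orderability.
Thus $H$ is strongly base-orderable.

We check that this property is preserved by parallel connection.
By duality, it suffices to consider the series connection of $M_1$ and $M_2$ at a basepoint $p$.
Its bases are the disjoint unions $B_1\cup B_2$, where $B_i$ is a basis of $M_i$.
Given two bases $B_1\cup B_2$ and $B_1'\cup B_2'$, take suitable bijections $\pi_i\colon B_i\to B_i'$.
If $p\notin B_i\cup B_i'$ for some $i$, then $\pi_1\cup\pi_2$ works.
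Otherwise we may assume that $p\in B_1\cap B_2'$.
Modify $\pi_1\cup\pi_2$ so that it fixes $p$ and sends $\pi_2^{-1}(p)$ to $\pi_1(p)$.
Exchanging this last pair amounts to making both of the original exchanges that involve $p$, so the modified bijection works.

Now take an iterated parallel connection of $\lfloor(r-1)/2\rfloor$ copies of $H$, and one copy of $U_{2,\ell+1}$ if $r$ is even.
This matroid has all of the required properties.
\end{proof}

For $q=2$ the matroid $H$ is $\mathrm{AG}(2,3)$, which occurs in Oxley's description of the ternary matroids with no $M(K_4)$-minor \cite{Oxley-1987}.

\begin{remark}
Leanness in Theorem \ref{thm: main} cannot be replaced by the exclusion of finitely many non-lean minors.
For every $g$, Kwan, Sah, Sawhney and Simkin \cite{KSSS} construct arbitrarily large Steiner triple systems in which any $j$ points with $4\le j\le g$ contain at most $j-3$ triples.
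Such a system on $2\ell+3$ points is a rank-$3$ matroid with no $U_{2,\ell+2}$-minor.
It has more than $2\ell+1$ elements, although all of its minors with at most $g$ elements are lean.
\end{remark}

\section{The main proof} \label{sec: main proof}

Fix an integer $D\ge1$; later it will be $\lceil\ell/2\rceil$.
A matroid is \emph{admissible} if it is $3$-connected and lean, has rank at least $3$, and has no $U_{2,2D+2}$-minor.
A line $L$ is \emph{big} if $s(L)\ge D$.
An element $x$ is \emph{heavy} if $\sigma(x)\ge D$, and a set is \emph{heavy} if all of its elements are.
By Lemma \ref{lem: two lines}, an admissible matroid has at most one big line.

Our aim is to find a contractible element that is not heavy.
The first lemma shows that heaviness survives contraction, away from big lines.

\begin{lemma} \label{lem: heavy}
Let $M$ be simple and lean, let $K$ be a heavy line that is not big, and let $x\in K$.
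Then the lines that meet $K$ and avoid $x$ have total excess at least $D$, and $K$ is a heavy element of $M_x$.
\end{lemma}
\begin{proof}
Let $s=s(K)$, so $0\le s\le D-1$.
The total excess in question is
\[
\sum_{y\in K-x}(\sigma(y)-s)\ge(s+1)(D-s)=D+s(D-1-s)\ge D.
\]
Each of these lines lies in a plane containing $K$.
The lines of $M_x$ through $K$ are the sets $P_x$ for planes $P\supseteq K$.
Summing \eqref{eq: lean} over these planes gives the second assertion.
\end{proof}

Next we shrink a heavy end, until it collapses to a big line.

\begin{lemma} \label{lem: shrink}
Let $M$ be admissible of rank $r$, let $X=E-F$ be a heavy end that meets no big line, and let $G=\cl(X)$.
Then $X$ contains a contractible element $x$ with the following properties.
\begin{enumerate}[(i)]
\item If $r(F)\le r-2$, then $M_x$ is admissible and $E(M_x)-F_x$ is a heavy end of $M_x$.
\item If $r(F)=r-1$, then $G_x$ is a big line of $M_x$.
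If in addition $F\cap G$ is a big line, then $s(G_x)\ge2D$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $r(F)\le r-2$, so $r\ge4$.
If $M$ has no split, then every element is contractible.
If $M$ has a split, then $X$ contains a side, because a long line lies in one of the two flats of any split.
So $X$ contains a minimal side.
Each element of $X$ is heavy and on no big line, so it is on at least two long lines.
By Lemma \ref{lem: minimal side}(i), all elements of this minimal side are contractible.

In either case, choose a contractible element $x\in X$.
Then $M_x$ is admissible.
If $F$ is a long line then so is $F_x$, and otherwise (S4) applies.
So $E(M_x)-F_x$ is an end of $M_x$.
Its elements are lines of $M$ through $x$ that are contained in $X$, and these are heavy in $M_x$ by Lemma \ref{lem: heavy}.
This proves (i).

Now suppose that $r(F)=r-1$.
By (S3), $G$ is a plane.
Choose three elements of $X$ that span $G$, and consider the three lines spanned by pairs of them.
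If all three lines met $F$, they would do so in three distinct elements of $F\cap G$, which has rank at most $2$.
We would then have a $6$-element rank-$3$ restriction with four long lines, contradicting leanness.
So $X$ contains a line $K$.

Let $x\in K$.
By (S3), every long line that meets $K$ lies in $G$.
By Lemma \ref{lem: heavy}, those avoiding $x$ have total excess at least $D$.
The flat $F\cap G$ also avoids $x$, and does not meet $K$.
Both bounds in (ii) now follow from \eqref{eq: lean}.
Finally, $x$ is contractible: this holds by Lemma \ref{lem: plane} if $X$ is a side, and otherwise $r=3$.
\end{proof}

\begin{lemma} \label{lem: forbidden}
No admissible matroid has any of the following:
\begin{enumerate}[(a)]
\item a heavy end $X$ and a big line $L$ disjoint from $X$;
\item heavy ends $X$ and $Y$ with $\cl(X)\cap Y=\emptyset$;
\item a heavy ground set.
\end{enumerate}
\end{lemma}
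\begin{proof}
We treat the parts in order.
In each, let $M$ be a counterexample of minimum rank $r$.
In (a) and (b), write $F=E-X$ and $G=\cl(X)$.

(a) Since $L$ is the only big line, $X$ meets no big line.
Take $x$ from Lemma \ref{lem: shrink}.
Then $L_x$ is a big line of $M_x$ contained in $F_x$.
If $r(F)\le r-2$, then $M_x$ is a smaller counterexample.
So $r(F)=r-1$, and $G_x$ is a big line.
If $L\subseteq G$, then $L=F\cap G$ and $s(G_x)\ge2D$, which gives a $U_{2,2D+2}$-minor.
Otherwise $L_x$ and $G_x$ are distinct big lines of the $3$-connected matroid $M_x$, and Lemma \ref{lem: two lines} gives a $U_{2,2D+2}$-minor.

(b) Let $A=E-Y$ and $B=\cl(Y)$.
Since $G\subseteq A$ and $r(G)\ge3$, both $(F,G)$ and $(A,B)$ are splits.
In particular $r\ge4$.
A long line that meets $X$ lies in $G$, and so avoids $Y$.
Hence, by (a), $M$ has no big line.

Take $x\in X$ from Lemma \ref{lem: shrink}.
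Then $M_x$ is admissible.
We show that $Y'=E(M_x)-A_x$ is a heavy end of $M_x$.
An element of $Y'$ is a line through $x$ that is not contained in $G$.
It is therefore not long, and equals $\{x,y\}$ for some $y\in Y$.
By Lemma \ref{lem: heavy}, it is heavy in $M_x$.
Since $x\in A$ is contractible, (S1) gives $x\notin B$.
If $r(A)\ge4$, then $r(B)\le r-2$, and $Y'$ is a side by (S4).
If $r(A)=3$, then $A=G$ and $r(F)=r-1$, so $A_x$ is a long line by Lemma \ref{lem: shrink}(ii).
Thus $Y'$ is a heavy end.

If $r(F)=r-1$, then $G_x$ is a big line disjoint from $Y'$, contradicting (a).
Otherwise $E(M_x)-F_x$ is a heavy end contained in the flat $A_x$, so $M_x$ is a smaller counterexample.

(c) By (a), $M$ has no big line, since the complement of one would be a heavy end.
So every element is on at least two long lines.
By (S1) and Lemma \ref{lem: minimal side}(i), $M$ has a contractible element $x$.
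If $r\ge4$, then $M_x$ is a smaller counterexample by Lemma \ref{lem: heavy}.

So $r=3$.
Let $m=|M_x|$.
A line $L$ that avoids $x$ meets exactly $|L|$ lines through $x$, and $|L|\le D+1$.
Apply Lemma \ref{lem: heavy} to each of the $m$ lines through $x$, and then apply \eqref{eq: lean}.
This gives
\[
Dm\le\sum_{L\not\ni x}|L|\,s(L)\le(D+1)\sum_{L\not\ni x}s(L)\le(D+1)(m-2).
\]
Hence $m\ge2D+2$, a contradiction.
\end{proof}

\begin{proposition} \label{prop: light element}
Every admissible matroid has a contractible element $x$ with $\sigma(x)\le D-1$.
\end{proposition}
\begin{proof}
Suppose that every contractible element is heavy.
By Lemma \ref{lem: forbidden}(c), some element is not contractible, so there is a split $(F,G)$.
Choose minimal sides $X\subseteq E-F$ and $Y\subseteq E-G$.
If either of them contained a non-contractible element, then Lemma \ref{lem: minimal side}(ii) would give two big lines.
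So $X$ and $Y$ are heavy.
But $\cl(X)\subseteq G$ is disjoint from $Y$, contradicting Lemma \ref{lem: forbidden}(b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Sharpness was shown in Section \ref{sec: examples}.
Let $D=\lceil\ell/2\rceil$, so that $2D+2\ge\ell+2$.
We first show that
\begin{equation} \label{eq: 3-connected}
|M|\le\ell+1+D(r-2) \quad\text{if $M$ is $3$-connected}.
\end{equation}
This is clear for $r=2$.
If $r\ge3$, then $M$ is admissible.
By Proposition \ref{prop: light element} and \eqref{eq: loss}, there is an element $x$ such that $M_x$ is $3$-connected and $|M|\le|M_x|+D$.
So \eqref{eq: 3-connected} follows by induction.

For a matroid $N$ of positive rank, put $\delta(N)=\ell(r(N)-1)+1-|\si(N)|$.
Note that $\delta(N)=0$ if $r(N)=1$.
We prove (i) and (ii) together by induction on $r$.
The `if' part of (i) holds because each copy of $U_{2,\ell+1}$ adds $1$ to the rank and $\ell$ to the size.

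If $M$ is $3$-connected, then \eqref{eq: 3-connected} says that $\delta(M)\ge\lfloor\ell/2\rfloor(r-2)$.
This gives (ii).
It also gives (i), since $\delta(M)=0$ forces $r=2$ and $M\cong U_{2,\ell+1}$.

Otherwise $M$ is a direct sum or $2$-sum of matroids $M_1$ and $M_2$ isomorphic to minors of $M$.
For a direct sum, both parts have positive rank less than $r$, and
\[
\delta(M)=\delta(M_1)+\delta(M_2)+\ell-1.
\]
For a $2$-sum, simplicity gives $r(M_i)\ge2$, and so $r(M_i)<r$.
In this case $M$ is isomorphic to a spanning restriction of a parallel connection of $\si(M_1)$ and $\si(M_2)$.
Hence
\[
\delta(M)\ge\delta(M_1)+\delta(M_2),
\]
with equality only if $M$ is isomorphic to that parallel connection.
By induction $\delta(M_i)\ge0$, and (i) follows.
A $3$-connected minor of $M$ of rank $k\ge2$ is isomorphic to a minor of $\si(M_1)$ or $\si(M_2)$, so (ii) follows as well.
\end{proof}

Corollary \ref{cor: 3-connected} follows from \eqref{eq: 3-connected}, Proposition \ref{prop: lean classes} and Lemma \ref{lem: whirls}, as the matroids $W$ are both transversal matroids and positroids.

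\section{Matroids with no $M(K_4)$-minor} \label{sec: K4}

Fix $\ell\ge2$, and let $\mathcal K$ be the class of simple matroids with no $M(K_4)$-minor and no $U_{2,\ell+2}$-minor.
Let $\Delta(M)$ be the number of triangles of $M$.
We will deduce Theorem \ref{thm: K4} from the following result.

\begin{theorem} \label{thm: triangles}
If $M\in\mathcal K$ and $|M|\ge2$, then $\Delta(M)\le\frac{\ell^2}{3}(|M|-2)$.
\end{theorem}

The matroid $U_{2,\ell+1}$ shows that this is best possible up to a factor of $2$.
The proof uses two familiar ideas.
As in the usual induction for the Sauer--Shelah lemma and its multivalued form \cite{Natarajan}, we divide $M_x$ into layers according to the sizes of the parallel classes of $M/x$.
As in Mader's density argument for graphs \cite{Mader}, we then choose $x$ so that its neighbourhood is small.

\subsection{Triangles under contraction}

Let $M\in\mathcal K$ and $x\in E$.
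If $T$ is a triangle with $x\notin\cl(T)$, then the three lines joining $x$ to the elements of $T$ form a triangle of $M_x$, which we call the \emph{image} of $T$.
For $j\ge0$, let $S_j$ be the set of lines $L$ through $x$ with $s(L)\ge j$.
Thus $S_0=E(M_x)$.

\begin{lemma} \label{lem: layers}
Distinct triangles with the same image are disjoint.
Consequently,
\[
\Delta(M)\le\sum_{L\ni x}\binom{|L|}{3}+\sum_{j\ge0}\Delta(M_x|S_j).
\]
\end{lemma}
\begin{proof}
Let $T$ and $T'$ be distinct triangles with the same image.
They span different lines, since a line avoiding $x$ meets each line through $x$ at most once.
So they share at most one element.
Suppose that $T=\{a,b,c\}$ and $T'=\{a,b',c'\}$, labelled so that $\{x,b,b'\}$ and $\{x,c,c'\}$ are triangles.
These four triangles span distinct lines, and meet pairwise in six distinct elements.
Hence these elements form an $M(K_4)$-restriction, a contradiction.

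It follows that a triangle $\{L_1,L_2,L_3\}$ of $M_x$ is the image of at most $\min_i(|L_i|-1)$ triangles.
This minimum is the number of $j\ge0$ with $\{L_1,L_2,L_3\}\subseteq S_j$.
The triangles whose closure contains $x$ are counted by the first sum.
\end{proof}

Define
\[
f(t)=\frac{\ell^2-1}{6}\,t\log_\ell t \quad\text{for } t\ge1, \qquad f(0)=0.
\]
This function is nondecreasing on the nonnegative integers.

\begin{lemma} \label{lem: f}
The following hold.
\begin{enumerate}[(i)]
\item $\binom{t+1}{3}\le f(t)$ for all integers $t$ with $1\le t\le\ell$.
\item $f(t)\le\frac{\ell^2}{3}(t-1)$ for $1\le t\le\ell^2$.
\item If $w_1,\dots,w_a$ are positive integers with sum $m\ge1$, and $n_j=|\{i:w_i\ge j\}|$ for $j\ge1$, then $\sum_i f(w_i)+\sum_j f(n_j)\le f(m)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), write $t=\ell^u$ with $0\le u\le1$.
Convexity in $u$ gives $t^2-1\le u(\ell^2-1)$, and we multiply by $t/6$.
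Part (ii) holds because $f$ is convex on $[1,\ell^2]$ and there is equality at both endpoints.

For (iii), sum over the $m$ pairs $(i,j)$ with $1\le j\le w_i$.
Since $\sum_i w_i=\sum_j n_j=m$, concavity of the logarithm gives
\[
\sum_i w_i\log w_i+\sum_j n_j\log n_j=\sum_{(i,j)}\log(w_in_j)\le m\log\Big(\frac1m\sum_{(i,j)}w_in_j\Big)\le m\log m,
\]
where $0\log0=0$.
\end{proof}

We first prove a bound that is useful for small matroids.

\begin{lemma} \label{lem: small}
If $M\in\mathcal K$ is nonempty, then $\Delta(M)\le f(|M|-1)$.
\end{lemma}
\begin{proof}
We use induction on $|M|$, the case $|M|=1$ being trivial.
Choose $x\in E$.
By Lemma \ref{lem: layers}, Lemma \ref{lem: f}(i) and induction,
\[
\Delta(M)\le\sum_{L\ni x}f(|L|-1)+\sum_{j\ge0}f(|S_j|).
\]
The numbers $|L|-1$ sum to $|M|-1$, and $|S_j|$ of them are at least $j+1$.
Now apply Lemma \ref{lem: f}(iii).
\end{proof}

\subsection{The upper bound}

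\begin{proof}[Proof of Theorem \ref{thm: triangles}]
We use induction on $n=|M|$.
The result is clear if $n\le3$.
If $r(M)=2$, then $\Delta(M)=\binom n3\le\frac{\ell(\ell+1)}{6}(n-2)$, which suffices.
So assume that $n\ge4$ and $r(M)\ge3$.

Let $x$ be an element in the fewest triangles, say $\tau$ of them.
By induction,
\[
n\tau\le3\Delta(M)=3\Delta(M\del x)+3\tau\le\ell^2(n-3)+3\tau,
\]
so $\tau\le\ell^2$.
Write $\sigma=\sigma(x)$.
Since $\tau=\sum_{L\ni x}\binom{s(L)+1}{2}$, we have $\sigma\le\tau$.
By induction applied to $M_x$, and by \eqref{eq: loss}, it suffices to show that
\begin{equation} \label{eq: goal}
\Delta(M)-\Delta(M_x)\le\frac{\ell^2}{3}(\sigma+1).
\end{equation}

Suppose that $x$ is on at most one long line.
Then $\sigma\le\ell-1$, and $|S_j|\le1$ for $j\ge1$.
By Lemma \ref{lem: layers}, the left side of \eqref{eq: goal} is at most $\binom{\sigma+2}{3}\le\frac{\ell^2-1}{6}(\sigma+1)$, as required.

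Otherwise, let $s_0\ge s_1\ge\dots\ge s_t\ge1$ be the excesses of the long lines through $x$, where $t\ge1$.
Put $m=s_1+\dots+s_t=\sigma-s_0$, so $1\le m\le\ell^2$.
For $1\le j\le s_0$, the number of $i\ge1$ with $s_i\ge j$ is $|S_j|-1$.
Using Lemmas \ref{lem: layers} and \ref{lem: small}, then Pascal's identity and Lemma \ref{lem: f}(i), and then Lemma \ref{lem: f}(iii), we obtain
\begin{align*}
\Delta(M)-\Delta(M_x)
&\le\sum_{i=0}^t\binom{s_i+2}{3}+\sum_{j=1}^{s_0}f(|S_j|-1)\\
&\le\tau+\binom{s_0+1}{3}+\sum_{i=1}^t f(s_i)+\sum_{j=1}^{s_0}f(|S_j|-1)\\
&\le\ell^2+\binom{s_0+1}{3}+f(m).
\end{align*}
Since $s_0\le\ell-1$, we have $\binom{s_0+1}{3}\le\frac{\ell^2}{3}(s_0-1)$.
By Lemma \ref{lem: f}(ii), $f(m)\le\frac{\ell^2}{3}(m-1)$.
The total is therefore at most $\frac{\ell^2}{3}(s_0+m+1)$, which is \eqref{eq: goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: K4}]
The result is clear for $r=1$.
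If $r\ge2$, then $3\Delta(M)<\ell^2|M|$ by Theorem \ref{thm: triangles}, so some element $x$ is in fewer than $\ell^2$ triangles.
Then $\sigma(x)\le\ell^2-1$.
By \eqref{eq: loss}, $|M|\le|M_x|+\ell^2$, and the theorem follows by induction on $r$.
\end{proof}

In rank $3$, Lemma \ref{lem: layers} gives an asymptotically exact answer.

\begin{proposition} \label{prop: rank 3}
As $\ell\to\infty$, the maximum size of a rank-$3$ matroid in $\mathcal K$ is $(1+o(1))\ell^{3/2}$.
The same holds for the strongly base-orderable members of $\mathcal K$.
\end{proposition}
\begin{proof}
The lower bound follows from Theorem \ref{thm: lower} and the prime number theorem.
For the upper bound, let $p$ and $x$ be distinct elements of a line $K$.
By Lemma \ref{lem: layers}, the triangles that contain $p$ and are not contained in $K$ have distinct images in $M_x$.
All of these images contain $K$, and $|M_x|\le\ell+1$, so there are at most $\binom\ell2$ of them.
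Hence $\sum s(L)^2\le\ell^2$, where the sum is over the at most $\ell$ lines $L\ne K$ through $p$.
By the Cauchy--Schwarz inequality $\sum s(L)\le\ell^{3/2}$, and so
\[
|M|=|K|+\sum(s(L)+1)\le\ell^{3/2}+2\ell+1. \qedhere
\]
\end{proof}

\section{Future work} \label{sec: future}

The main question left open is the gap between Theorems \ref{thm: K4} and \ref{thm: lower}.
In view of Proposition \ref{prop: rank 3}, we expect the lower bound to have the correct order.

\begin{conjecture}
There is a constant $c$ such that every simple rank-$r$ matroid with no $M(K_4)$-minor and no $U_{2,\ell+2}$-minor has at most $c\,\ell^{3/2}r$ elements.
\end{conjecture}

We cannot prove this even for $r=4$.
Theorem \ref{thm: triangles} cannot be strengthened enough to give it, so a proof must also use the lengths of the lines on which the triangles lie.

We have also not classified the matroids that attain equality in Corollary \ref{cor: 3-connected}.
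For gammoids, the generalized whirls are not the only ones.
For example, the $3\times3$ grid, with its rows and columns as the only long lines, is a $9$-element rank-$3$ strict gammoid by Mason's criterion \cite{Mason}.
It is $3$-connected and has no $U_{2,7}$-minor, so it is extremal for $\ell=5$.

\begin{problem}
Characterize the $3$-connected positroids and gammoids that attain the bounds of Corollary \ref{cor: 3-connected}.
\end{problem}

\end{document}
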